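# Canonical transformations and the most localized Landau electron

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical transformation that yields the non-free Landau electron is used to find how strongly an electron of given energy can be localized. For every Landau level, the largest value of $\int|\psi|^4$ is obtained, together with all the wave functions that attain it. For all sufficiently high levels, the exact minimum of the position entropy is obtained, with a stability estimate. It is also shown that every normalizable wave function of an excited level has a node.

## I. Introduction

Recently, Lizarraga [1] used the canonical transformation of Boon and Seligman [2], which rests on the work of Moshinsky and Quesne [3], to construct a *non-free Landau electron*: an eigenfunction that oscillates along both axes of the plane. It is a sum of two strip states, one for each conserved momentum (see also [4]), so it extends to infinity and cannot be normalized. Normalizable eigenfunctions are well known [5]. The simplest ones in the level $n$ are the *rings*, whose density is

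$$|\psi|^2=\frac{t^ne^{-t}}{2\pi\ell^2\,n!},\qquad t=\frac{|\mathbf r-\mathbf r_0|^2}{2\ell^2},$$

where $\ell$ is the magnetic length. The remaining question is which eigenfunctions are the most localized. Two standard measures are the inverse participation ratio $\int|\psi|^4$ and the entropy

$$S(\psi)=-\int|\psi|^2\ln\left(2\pi\ell^2|\psi|^2\right)dx\,dy .$$

For $n=0$ the answer is Lieb's solution of the Wehrl conjecture, with equality cases due to Carlen [6] and stability due to Frank, Nicola and Tilli [7]. For $n\ge1$, Lieb's bounds $\int|\psi|^4\le1/4\pi\ell^2$ and $S\ge1$ remain valid but are never attained [8,9]. Koch and Ricci [10] found the correct order, $\int|\psi|^4\le Cn^{-1/2}\ell^{-2}$. To my knowledge, neither optimal constant was known for any excited level.

In this work three results are derived for normalized $\psi$ in the level $n$. First, for every $n\ge0$,

$$\int|\psi|^4\,dx\,dy\le\frac{\gamma_n}{4\pi\ell^2},\qquad \gamma_n=\frac1{4^n}\binom{2n}{n}. \tag{1}$$

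Equality holds exactly for the rings, except when $n=1$, where there is a larger explicit family. Second, there are constants $n_0$ and $\lambda>0$ such that, for every $n\ge n_0$,

$$S(\psi)\ge S_n+\lambda\,(1-\mathcal F),\qquad S_n=n+1+\ln n!-n\,\frac{\Gamma'(n+1)}{n!}. \tag{2}$$

Here $S_n$ is the entropy of a ring, and $\mathcal F$ is the largest squared overlap of $\psi$ with a ring. Third, for every $n\ge1$, $\psi$ vanishes at some point of the plane.

## II. Canonical transformation

### A. Normalizable solutions

In Landau's gauge the Hamiltonian is

$$\hat H=\frac1{2m}(\hat p_x-\beta y)^2+\frac1{2m}\hat p_y^2,\qquad\beta=m\omega_c .$$

Take units with $\hbar=\beta=1$, so that $\ell=1$. The canonical variables of Refs. [1,2] are

$$Q=y-\hat p_x,\qquad P=\hat p_y,\qquad\overline Q=x-\hat p_y,\qquad\overline P=\hat p_x ,$$

and $\hat H=\omega_c(Q^2+P^2)/2$. The transformation is unitary. Hence the normalizable states of the level $n$ are the products $h_n(Q)\phi(\overline Q)$, where $h_k$ are the normalized Hermite functions and $\phi=\sum_kc_kh_k$ is any element of $L^2(\mathbb R)$.

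To return to the plane, put

$$z=\frac{x+iy}{\sqrt2},\qquad\psi=\frac{e^{ixy/2}}{\sqrt{2\pi}}\,u,\qquad d\mu=\frac{dx\,dy}{2\pi}.$$

With $\partial=\partial/\partial z$, the operators $a=(P-iQ)/\sqrt2$ and $b=(\overline Q+i\overline P)/\sqrt2$ act on $u$ as

$$a=\tfrac{\bar z}2+\partial,\qquad a^\dagger=\tfrac z2-\bar\partial,\qquad b=\tfrac z2+\bar\partial,\qquad b^\dagger=\tfrac{\bar z}2-\partial. \tag{3}$$

The functions $e_{n,k}=(a^\dagger)^n(b^\dagger)^ke^{-|z|^2/2}/\sqrt{n!\,k!}$ form an orthonormal basis of $L^2(\mu)$. Up to a constant phase, $h_n(Q)\phi(\overline Q)$ corresponds to

$$u=U_n\phi=\sum_kc_ke_{n,k}.$$

The operator $D(\zeta)=e^{\zeta b^\dagger-\bar\zeta b}$ translates $|u|$ by $\zeta$, and

$$\sum_k\frac{\zeta^k}{\sqrt{k!}}\,e_{n,k}(z)=\frac{(z-\zeta)^n}{\sqrt{n!}}\,e^{\zeta\bar z-|z|^2/2}=e^{|\zeta|^2/2}D(\zeta)e_{n,0}. \tag{4}$$

The rings are the functions $D(\zeta)e_{n,0}$, up to a phase. They correspond to the coherent states $\phi=D(\zeta)h_0$.

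Setting $z=0$ in Eq. (4) gives $e_{n,k}(0)=(-1)^n\delta_{nk}$. By translation,

$$|U_n\phi(z)|=|\langle D(z)h_n,\phi\rangle|\le\|\phi\|. \tag{5}$$

Thus the series for $U_n\phi$ converges uniformly, and $U_n\phi\to0$ at infinity.

The Bargmann function $G(\zeta)=\sum_kc_k\zeta^k/\sqrt{k!}$ will also be needed. It is entire of order at most two, and $U_0\phi=G(\bar z)e^{-|z|^2/2}$. The state $\phi$ is coherent exactly when $G$ is the exponential of a polynomial of degree at most one.

### B. The participation ratio

A second canonical transformation is now applied to two copies of the system. This is the device behind Haldane's pseudopotentials [11], and a similar doubling gives sharp Strichartz inequalities [12]. Let

$$z_\pm=\frac{z_1\pm z_2}{\sqrt2},\qquad a_\pm=\frac{a_1\pm a_2}{\sqrt2},\qquad b_\pm=\frac{b_1\pm b_2}{\sqrt2}.$$

The new operators have the form (3) in the variables $z_\pm$, and the ground state is unchanged. Since $2a_1^\dagger a_2^\dagger=(a_+^\dagger)^2-(a_-^\dagger)^2$, the binomial theorem gives

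$$\frac{(a_1^\dagger a_2^\dagger)^n}{n!}=\sum_{j=0}^n(-1)^j\sqrt{\gamma_j\gamma_{n-j}}\;\frac{(a_+^\dagger)^{2n-2j}(a_-^\dagger)^{2j}}{\sqrt{(2n-2j)!\,(2j)!}} .$$

These coefficients are known from the theory of the beam splitter [13].

Let $\phi$ and $\chi$ be normalized finite combinations of the $h_k$. Denote by $C_{kl}$ the coefficients of $\phi\otimes\chi$ in the number basis of $(b_+,b_-)$, and define

$$w_l=w_l(\phi,\chi)=\sum_k|C_{kl}|^2,\qquad\sum_lw_l=1 .$$

Then

$$U_n\phi(z_1)\,U_n\chi(z_2)=\sum_{j,k,l}(-1)^j\sqrt{\gamma_j\gamma_{n-j}}\;C_{kl}\,e_{2n-2j,k}(z_+)\,e_{2j,l}(z_-).$$

On the diagonal $z_1=z_2=z$ one has $z_-=0$, so only $l=2j$ survives. The remaining functions $e_{2n-2j,k}(\sqrt2z)$ are orthogonal, with squared norm $1/2$. Therefore

$$\int|U_n\phi|^2|U_n\chi|^2d\mu=\frac{\gamma_n}2\sum_{j=0}^nv_{n,j}\,w_{2j},\qquad v_{n,j}=\frac{\gamma_j\gamma_{n-j}}{\gamma_n}. \tag{6}$$

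This shows that $U_n$ is bounded from $L^2$ to $L^4$, so Eq. (6) extends to all unit vectors.

The ratio $\gamma_{j+1}/\gamma_j=(2j+1)/(2j+2)$ is strictly increasing. Hence $v_{n,j}$ is strictly log-convex in $j$, and it is symmetric under $j\to n-j$. It follows that

$$v_{n,0}=v_{n,n}=1,\qquad v_{n,j}\le v_{n,J}<1\quad\text{for }1\le J\le j\le n-J .$$

Taking $\chi=\phi$ gives

$$\int|U_n\phi|^4d\mu\le\frac{\gamma_n}2 . \tag{7}$$

Equality holds if and only if $w_l=0$ for all $l\ne0,2n$. Equivalently, the Taylor series of $G(\zeta+d)G(\zeta-d)$ in $d$ contains only the powers $d^0$ and $d^{2n}$.

- If $n\ne1$, the coefficient of $d^2$ must vanish. This coefficient is $GG''-G'^2$, so $\phi$ is coherent.
- If $n=1$, the product is a polynomial of degree at most two in $d$. It has twice as many zeros as $G$, so $G$ has at most one zero. Hadamard's theorem gives $G=(\alpha+\alpha'\zeta)e^{\alpha_1\zeta+\alpha_2\zeta^2}$, and polynomial dependence on $d$ forces $\alpha_2=0$.

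Conversely, all these functions satisfy the condition.

**This proves Eq. (1). For $n\neq1$ the maximizers are exactly the rings. For $n=1$ they are exactly the states with $\phi=D(\zeta)(c_0h_0+c_1h_1)$.**

### C. High Landau levels

Write $z=re^{i\theta}$, and let $\xi=\sqrt2\,(r-\sqrt n)$ be the signed distance from the cyclotron circle. By Eq. (4),

$$W_n\phi:=(2n)^{1/4}e^{-in\theta}U_n\phi=\sum_kc_k\,e^{-ik\theta}g_{n,k}(\xi)$$

with real functions $g_{n,k}$. The map $W_n$ is an isometry into $L^2(\nu_n)$, where

$$d\nu_n=\left(1+\frac{\xi}{\sqrt{2n}}\right)_+d\nu,\qquad d\nu=\frac{d\xi\,d\theta}{2\pi}.$$

Stirling's formula gives $0\le g_{n,0}\le\pi^{-1/4}$, and $g_{n,0}\to h_0$ locally uniformly. Equation (4) gives

$$\sum_k\frac{\zeta^k}{\sqrt{k!}}\,g_{n,k}=g_{n,0}\,e^{\zeta r}\left(1-\frac\zeta r\right)^n\longrightarrow h_0(\xi)\,e^{\sqrt2\xi\zeta-\zeta^2/2},$$

locally uniformly in $(\xi,\zeta)$. The limit is the generating function of the $h_k$. Moreover, by the last form of Eq. (4), the left side is bounded by $\sqrt e$ on $|\zeta|=1$. Cauchy's formula then yields

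$$g_{n,k}\to h_k\ \text{ locally uniformly},\qquad|g_{n,k}|\le\sqrt{e\,k!}. \tag{8}$$

The limiting map is therefore the harmonic oscillator evolution,

$$W\phi(\xi,\theta)=\phi_\theta(\xi)=\sum_kc_ke^{-ik\theta}h_k(\xi).$$

In the new variables Eq. (6) reads

$$I_n(\phi,\chi):=\int|W_n\phi|^2|W_n\chi|^2d\nu_n=\kappa_n\sum_{j=0}^nv_{n,j}w_{2j},$$

where $\kappa_n=\gamma_n\sqrt{n/2}$ increases to $\kappa=(2\pi)^{-1/2}$. In particular,

$$\|W_n\phi\|_4^4\le\kappa\|\phi\|^4 . \tag{9}$$

The same bound holds for $W$, by Fatou's lemma and density.

To take the limit of $I_n$, the terms with $j$ close to $n$ must be controlled. Plancherel's formula for Hilbert–Schmidt operators [14] states that

$$\operatorname{Tr}X^\dagger Y=\int\overline{\operatorname{Tr}XD(\zeta)}\;\operatorname{Tr}YD(\zeta)\,d\mu(\zeta).$$

Let $A_\phi(\zeta)=\langle\phi,D(\zeta)\phi\rangle$, so that $|A_\phi|\le1$ and $\int|A_\phi|^2d\mu=1$. Applied to the reduced state of the mode $b_-$, the formula gives

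$$w_l=\int\overline{A_{h_l}(\zeta)}\;A_\phi(\zeta/\sqrt2)\,A_\chi(-\zeta/\sqrt2)\,d\mu .$$

By Eq. (5), $|A_{h_l}|=|U_lh_l|$. The product of the other two factors is bounded by $1$ and has $L^1$ norm at most $2$. Hölder's inequality and Eq. (7) give

$$w_l\le(\gamma_l/2)^{1/4}\,2^{3/4}.$$

Thus $w_l\to0$ as $l\to\infty$, uniformly in $\phi$ and $\chi$.

Now fix $J$ and let $n\to\infty$. For $j<J$ one has $v_{n,j}\to\gamma_j$. The terms with $J\le j\le n-J$ add up to at most $v_{n,J}$, which tends to $\gamma_J$. The last $J$ terms tend to zero uniformly. Since $\gamma_J$ decreases to zero,

$$I_n(\phi,\chi)=\kappa\sum_{j\ge0}\gamma_jw_{2j}+o(1),\quad\text{uniformly over unit vectors.} \tag{10}$$

For example, $w_l(h_0,h_k)=2^{-k}\binom kl$ tends to zero as $k\to\infty$ for each $l$. Hence

$$\lim_{K\to\infty}\ \limsup_{n\to\infty}\ \sup_{k\ge K}\int g_{n,0}^2\,g_{n,k}^2\,d\nu_n=0 . \tag{11}$$

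Two consequences will be used. The first is that

$$\phi_n\rightharpoonup\phi\ \text{ weakly}\quad\Longrightarrow\quad W_n\phi_n\to W\phi\ \text{ in }L^2\text{ of every strip }|\xi|\le R . \tag{12}$$

Indeed, the modes $k<K$ converge by Eq. (8). The modes $k\ge K$ are orthogonal on the strip, and $g_{n,0}$ is bounded below there for large $n$. By Eq. (11), their total contribution is arbitrarily small when $K$ is large.

The second is that, for fixed $\phi$,

$$\lim_{R\to\infty}\ \limsup_{n\to\infty}\int_{|\xi|>R}|W_n\phi|^4d\nu_n=0 . \tag{13}$$

By Eq. (9) it is enough to take $\phi=h_k$. In that case $g_{n,k}$ is uniformly bounded. Also $\int_{|\xi|>R}g_{n,k}^2\,d\nu_n\to\int_{|\xi|>R}h_k^2\,d\xi$, by Eq. (8) and normalization.

### D. The limiting entropy

For any $\phi$, normalized or not, define

$$s_n(\phi)=-\int|W_n\phi|^2\ln|W_n\phi|^2\,d\nu_n,\qquad s(\phi)=-\int|W\phi|^2\ln|W\phi|^2\,d\nu .$$

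By the $L^4$ bounds, both take values in $(-\infty,\infty]$. For unit vectors, $S(\psi)=s_n(\phi)+\frac12\ln2n$. Stirling's formula, applied to $S_n$, gives

$$s_n(h_0)\to s_*=\tfrac12\ln(\pi e).$$

Write $E[\rho]=-\int\rho\ln\rho$. The entropic uncertainty relation [15] states that

$$E[|f|^2]+E[|\hat f|^2]\ge2s_* \tag{14}$$

for every normalized Schwartz function $f$, where $\hat f(p)=(2\pi)^{-1/2}\int e^{-ipx}f\,dx$. Its equality cases are needed here without any decay assumption. They are obtained by a product argument of the kind used in Refs. [9,16].

Let $F(x,y)=f(x)h_0(y-x)$, and let $T(p,y)$ be its Fourier transform in $x$. Its Fourier transform in both variables is $\hat F(p,q)=\hat f(p+q)h_0(q)$. The marginals of $|T|^2$ are

$$\rho_1(y)=(|f|^2*h_0^2)(y),\qquad\rho_2(p)=(|\hat f|^2*h_0^2)(p).$$

Apply Eq. (14) to the normalized slices of $F$ at fixed $y$ and of $T$ at fixed $p$, and average with the weights $\rho_1$ and $\rho_2$. This gives

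$$E[|F|^2]+E[|T|^2]-2E[\rho_1]\ge2s_*,\qquad E[|T|^2]+E[|\hat F|^2]-2E[\rho_2]\ge2s_* .$$

Here $E[|F|^2]=E[|f|^2]+s_*$ and $E[|\hat F|^2]=E[|\hat f|^2]+s_*$. Adding the two inequalities and using Pinsker's inequality,

$$E[|f|^2]+E[|\hat f|^2]-2s_*\ge2\left(E[\rho_1]+E[\rho_2]-E[|T|^2]\right)\ge\Delta(f)^2,$$

where $\Delta(f)=\big\||T|^2-\rho_1\rho_2\big\|_1$. The quantity $\Delta$ is bounded and continuous on the unit sphere of $L^2$.

The Fourier transform of $\phi_\theta$ is $\phi_{\theta+\pi/2}$. Averaging over $\theta$ therefore gives

$$s(\phi)\ge s_*+\frac1{4\pi}\int_0^{2\pi}\Delta(\phi_\theta)^2\,d\theta \tag{15}$$

for normalized finite combinations of the $h_k$.

For a general unit vector, let $\phi^K=\sum_{k<K}(1-k/K)c_kh_k$. Then $W\phi^K$ is the convolution in $\theta$ of $W\phi$ with the Fejér kernel. The function $\Phi(t)=t^4+3t^2-t^2\ln t^2$ is increasing and convex on $[0,\infty)$, because $\Phi'(0)=0$ and $\Phi''=12t^2-2\ln t^2>0$. By Jensen's inequality,

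$$\int\Phi(|W\phi^K|)\,d\nu\le\int\Phi(|W\phi|)\,d\nu .$$

The $L^2$ and $L^4$ norms converge, so $\limsup_K s(\phi^K)\le s(\phi)$. Hence Eq. (15) holds for all unit vectors.

Suppose that $s(\phi)=s_*$. Then $\Delta(\phi_\theta)=0$ for every $\theta$, so $|T|^2=\rho_1\rho_2>0$ everywhere. For $f=\phi_\theta$ and $z=(y+ip)/\sqrt2$, Eq. (5) gives

$$2\pi|T(p,y)|^2=|G(e^{-i\theta}\bar z)|^2e^{-|z|^2}.$$

Thus $G$ has no zeros, and $G=\exp(\alpha_0+\alpha_1\zeta+\alpha_2\zeta^2)$. Factorization requires that $\ln|T|^2$ have no term in $yp$, that is, $\operatorname{Im}(\alpha_2e^{-2i\theta})=0$. As this holds for all $\theta$, $\alpha_2=0$. Consequently, for unit vectors,

$$s(\phi)\ge s_*,\quad\text{with equality only if }\phi\text{ is coherent.} \tag{16}$$

### E. The entropy at finite $n$

Equation (2) is now proved by compactness followed by a local estimate, in the manner of Bianchi and Egnell [17]. Here both steps must be uniform in $n$.

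If Eq. (2) were false, there would be unit vectors $\phi_n$, along a sequence $n\to\infty$, such that

$$s_n(\phi_n)<s_n(h_0)+\lambda_n(1-\mathcal F_n),\qquad0<\lambda_n\to0 . \tag{17}$$

None of them is coherent. By Eq. (5), $\mathcal F_n=\max|U_0\phi_n|^2$. After a translation and a change of phase, the maximum is at the origin and $c_0=\sqrt{\mathcal F_n}$. The gradient vanishes there, so $c_1=0$.

*The weak limit is not zero.* Jensen's inequality gives

$$I_n(\phi_n,\phi_n)\ge e^{-s_n(\phi_n)}\ge\kappa\sqrt{2/e}-o(1).$$

On the other hand, $\gamma_j\le1/2$ for $j\ge1$, so Eq. (10) bounds the same quantity by $\kappa(1+w_0)/2+o(1)$. Equation (6) at level zero gives $w_0=2\int|U_0\phi_n|^4d\mu\le2c_0^2$. Therefore

$$c_0^2\ge\sqrt{2/e}-\tfrac12-o(1),\qquad\text{where }\sqrt{2/e}-\tfrac12>\tfrac13 .$$

Along a subsequence, $\phi_n\rightharpoonup\phi$ with $M=\|\phi\|^2\ge1/3$.

*No probability escapes.* Let $\rho=|W_n\phi_n|^2$. On a strip $|\xi|\le R$, the functions $\rho\ln\rho$ are uniformly integrable by Eq. (9). By Eq. (12), the part of $s_n(\phi_n)$ coming from the strip converges to the corresponding part of $s(\phi)$.

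Outside the strip, use the inequality

$$-\rho\ln\rho\ge(1+\ln\tau)\rho-\tau\rho^2,$$

valid for all $\tau>0$. Let $n\to\infty$ and then $R\to\infty$. The integral of $\rho$ outside the strip tends to $1-M$. To bound that of $\rho^2$, write $\phi_n=\phi+(\phi_n-\phi)$ and note that $\|\phi_n-\phi\|^2\to1-M$. Equations (9) and (13) show that its upper limit is at most $\kappa(1-M)^2$. Hence

$$s_*\ge s(\phi)+(1+\ln\tau)(1-M)-\tau\kappa(1-M)^2. \tag{18}$$

Suppose that $M<1$, and choose $\tau^{-1}=\kappa(1-M)$. Equation (16) gives $s(\phi)\ge Ms_*-M\ln M$. Also, $-\ln\kappa=s_*-\frac12\ln(e/2)$. Equation (18) then implies

$$0\ge-M\ln M+(1-M)\left[\ln\frac1{1-M}-\frac12\ln\frac e2\right].$$

This is impossible, because $1/(1-M)\ge3/2>\sqrt{e/2}$.

So $M=1$, the convergence is strong, and $s(\phi)\le s_*$. By Eq. (16), $\phi$ is coherent. Since $c_0>0$ and $c_1=0$, it equals $h_0$.

*Nearby states have larger entropy.* One may now write

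$$\phi_n=\frac{h_0+\chi}{\sqrt{1+\varepsilon}},\qquad\chi=\sum_{k\ge2}d_kh_k,\qquad0<\varepsilon=\|\chi\|^2\to0 .$$

Then $1-\mathcal F_n=\varepsilon/(1+\varepsilon)$ and $s_n(h_0+\chi)=(1+\varepsilon)[s_n(\phi_n)-\ln(1+\varepsilon)]$. Equation (17) gives

$$s_n(h_0+\chi)-s_n(h_0)\le\varepsilon\,\big(s_*-1+o(1)\big). \tag{19}$$

For a bound in the other direction, let $\Theta(\omega)=|\omega|^2\ln|\omega|^2$ and $\Lambda_L(g)=\min(-\ln g^2,L)$. For every $L>0$ there are $\delta,C>0$ such that, for all $0\le g\le1$ and $\eta\in\mathbb C$,

$$\begin{aligned}\Theta(g+\eta)\le{}&\Theta(g)+2g(1+\ln g^2)\operatorname{Re}\eta+\mathbf 1_{g\ge\delta}\operatorname{Re}(\eta^2)\\&+\left[\tfrac94-\Lambda_L(g)\right]|\eta|^2+C|\eta|^4 .\end{aligned} \tag{20}$$

To see this, choose $\delta$ with $3+\ln(4\delta^2)\le-L$, and consider three cases.

- If $g\ge\delta$, the second-order Taylor term is $(2+\ln g^2)|\eta|^2+\operatorname{Re}(\eta^2)$. The remainder is at most $|\eta|^2/4$ for $|\eta|\le\eta_0$, where $\eta_0\in(0,\delta]$ depends only on $\delta$.
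- If $g<\delta$ and $|\eta|\le\eta_0$, note that $\Theta$ is $C^1$ and that half its Hessian at $\omega\neq0$ is at most $3+\ln|\omega|^2$. This is at most $-L$ along the segment from $g$ to $g+\eta$.
- If $|\eta|>\eta_0$, every term is bounded in modulus by a constant times $|\eta|^4$.

Now put $g=g_{n,0}$ and $\eta=W_n\chi$. Both $\eta$ and $\eta^2$ contain only strictly negative frequencies in $\theta$, so the terms with $\operatorname{Re}\eta$ and $\operatorname{Re}(\eta^2)$ integrate to zero. With Eq. (9),

$$s_n(h_0+\chi)-s_n(h_0)\ge\sum_{k\ge2}|d_k|^2\left(B_{n,k}-\tfrac94\right)-C\kappa\varepsilon^2, \tag{21}$$

where $B_{n,k}=\int\Lambda_L(g_{n,0})\,g_{n,k}^2\,d\nu_n$.

It remains to choose $L$. By Eq. (11) there is a $K$ such that, for all large $n$ and all $k\ge K$, the set $\{g_{n,0}^2>e^{-4}\}$ carries at most one quarter of the probability $g_{n,k}^2\,d\nu_n$. For these $k$ and any $L\ge4$,

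$$B_{n,k}\ge3>s_*+\tfrac32 .$$

For each of the finitely many $k$ with $2\le k<K$, Fatou's lemma gives $\liminf_nB_{n,k}\ge\int\Lambda_L(h_0)h_k^2\,d\xi$. As $L\to\infty$, this integral increases to

$$\int\left(\xi^2+\tfrac12\ln\pi\right)h_k^2\,d\xi=s_*+k\ge s_*+2 .$$

Hence $L$ can be fixed so that $B_{n,k}\ge s_*+\frac32$ for all $k\ge2$ and all large $n$. The right side of Eq. (21) is then at least $\varepsilon\,(s_*-\frac34-o(1))$, which contradicts Eq. (19).

**This proves Eq. (2). In every level $n\ge n_0$ the minimum entropy is $S_n$, and only the rings attain it.**

### F. Nodes

Let $n\ge1$ and $\phi\ne0$. Place the same $\phi$ in each level, $u_k=U_k\phi$, and define

$$\Sigma=\sum_{k<n}|u_k|^2 .$$

The $u_k$ are smooth, being eigenfunctions of an elliptic operator. By Eq. (3),

$$\partial u_k=\sqrt k\,u_{k-1}-\tfrac{\bar z}2u_k,\qquad\bar\partial u_k=\tfrac z2u_k-\sqrt{k+1}\,u_{k+1}.$$

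Therefore $\partial|u_k|^2=\sqrt k\,u_{k-1}\bar u_k-\sqrt{k+1}\,u_k\bar u_{k+1}$. The sum over $k$ telescopes, and one more derivative gives

$$\partial\Sigma=-\sqrt n\,u_{n-1}\bar u_n,\qquad\bar\partial\partial\Sigma=n\left(|u_n|^2-|u_{n-1}|^2\right). \tag{22}$$

The function $\Sigma$ is nonnegative, not identically zero, and tends to zero at infinity, so it attains its maximum. At such a point Eq. (22) gives $u_{n-1}\bar u_n=0$ and $|u_n|\le|u_{n-1}|$. Together these force $u_n=0$.

**Thus every normalizable wave function of a level $n\ge1$ has a node, and there is one at each maximum of $\Sigma$.**

## III. Physical interpretation

Since $x=\overline Q+P$ and $y=\overline P+Q$, the conserved operators $(\overline Q,\overline P)$ are the coordinates of the center of the orbit. The wave function of Ref. [1] corresponds to $\phi=e^{ik\overline Q}+\delta(\overline Q-k')$. Each of its two terms fixes one coordinate of the center and leaves the other completely undetermined. A ring shares the minimum uncertainty equally between the two.

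Equation (6) shows why this is optimal. The participation ratio depends only on the distribution of the distance between the centers of two independent copies of the electron. Its weight is largest when the relative quantum number is $0$ or $2n$. Two identical copies can reach $2n$ without populating other values only when $n=1$, which accounts for the additional maximizers of that level.

In a high level, Section II C shows that the radial profile of the density at the angle $\theta$ becomes the distribution of $\overline Q\cos\theta+\overline P\sin\theta$. Profiles a quarter turn apart then belong to conjugate constants of motion. Narrowing the orbit at one place widens it at another, and this is the origin of Eq. (2).

Equation (1) also limits the effect of a weak impurity potential $V$. By the Cauchy–Schwarz inequality, the first-order energy shifts in the level $n$ satisfy

$$|\langle\psi,V\psi\rangle|\le\left(\frac{\gamma_n}{4\pi\ell^2}\int V^2\,dx\,dy\right)^{1/2}.$$

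Equality holds when $\psi$ is a ring and $V$ is proportional to its density, so the constant is optimal for every $n$.

## IV. Discussion

The transformation used in Ref. [1] to exhibit one non-free electron has been used here to find the most localized ones. By Eq. (5), $|U_n\phi|$ is the modulus of the short-time Fourier transform of $\phi$ with window $h_n$. In that language, Eqs. (1) and (2) are the sharp forms of Lieb's $L^4$ and entropy inequalities [8] for a Hermite window. Equation (1) also gives the exact constant in the planar $L^2\to L^4$ estimate of Ref. [10].

Gröchenig, Jaming and Malinnikova [18] asked, for windows that are finite combinations of Hermite functions, whether every short-time Fourier transform has a zero. They obtained partial results from the theory of polyanalytic functions. Section II F answers the question for each window $h_n$ with $n\ge1$ and all $\phi\in L^2$. It does not cover general combinations.

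The excited levels differ from the lowest one in an essential way. For $n=0$, coherent states maximize the integral of every convex function of the density [19]. For $n\ge1$ this is false: $|e_{n,n}(0)|^2=1$, while the maximum of $|u|^2$ for a ring is $n^ne^{-n}/n!<1$. The rings therefore do not maximize $\int|\psi|^p$ for large $p$, and Eqs. (1) and (2) cannot follow from a majorization theorem of that kind.

Equation (1) holds in all levels and the existence of nodes in all excited ones, but the proof of Eq. (2) gives no value for $n_0$ or $\lambda$. For the finitely many levels $1\le n<n_0$, Eq. (1) and Jensen's inequality give $S\ge\ln(2/\gamma_n)$. This improves on $S\ge1$, but it is not optimal. I expect that $S\ge S_n$ holds in these levels as well, in analogy with conjectures for bosonic channels with a Fock-state environment [20], but I have not proved it.
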